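\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\aseq}{\mathbf{a}}

\title{A counting proof of the recurrence criterion\\ for rotor walks on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an infinite sequence of directions and place an independent uniform rotation of it at every vertex of a regular tree. M\"uller and Orenshtein determined when the walk that follows these directions is recurrent. On the binary tree this happens exactly when the sequence is a concatenation of ``standard pieces''. We give a short, self-contained proof. One counting identity and the extinction criterion for ordinary Galton--Watson processes take the place of multi-type branching processes, spectral radii and a case analysis. The same identity gives transience on all trees of higher degree. We also correct the definition of a standard piece, in which all six orders of the three directions must be allowed.
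\end{abstract}

\section{Introduction}

\subsection{Informal motivation}
Give each vertex of the binary tree an infinite list of letters from $\{0,1,2\}$, where $0$ stands for the parent and $1,2$ for the children. At each step a walker removes the first letter from the list at its position and moves accordingly. We produce the lists from one sequence $\aseq$ by adding to all its letters a uniform constant modulo $3$, chosen independently at each vertex. If $\aseq$ repeats the word $012$, the walk is recurrent. If $\aseq$ repeats $010122$, it is transient.
\begin{itemize}
\item Why is the binary tree the borderline case?
\item What does $010122$ have that $012$ lacks?
\end{itemize}
For the first question, look at the $k$th occurrences of the three letters. The one that points to the parent is equally likely to come first, second or third. On average it is therefore preceded by exactly one of the other two, and this produces a critical branching process.

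For the second, fix $k<l$ and consider for each letter the interval from its $k$th to its $l$th occurrence. Let $x$ be the fraction of disjoint pairs among these three intervals. By using the $l$th occurrences as well as the $k$th, we shall raise the mean of the branching process over two generations from $1$ to
\[
1+x(1-x).
\]
So recurrence forces the three intervals to be either pairwise disjoint or pairwise intersecting, for all $k<l$. This property determines the form of $\aseq$.

\subsection{General introduction and results}
Walks driven by cyclically turning rotors were introduced in \cite{PDDK}, and walks driven by arbitrary stacks appear in \cite{Wi}. On regular trees the cyclic model was studied by Patrick \cite{Pa}, Landau and Levine \cite{LL}, and Angel and Holroyd \cite{AH}. With independent uniform initial rotors it is recurrent on the binary tree $\T_2$ and transient on $\T_d$ for $d\ge3$, see \cite[Theorem 6]{AH}.

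M\"uller and Orenshtein \cite{MO} treated uniform rotations of an arbitrary non-degenerate sequence. Their main result, Theorem~\ref{thm:binary} below, lists the sequences that are recurrent on $\T_2$. Their proof, the only one we know of, passes to a branching process with possibly infinitely many types, based on \cite{BS,ABO}. It truncates the first moment matrix and estimates the spectral radii of its blocks. For transience it distinguishes three ways in which a piece can fail to be standard, and carries out one of them.

The proof given here uses no matrices and no such cases. It consists of a deterministic description of transience (Lemma~\ref{lem:live}), the identity \eqref{eq:identity}, and a mean computed over two generations. It also shows that the statement in \cite{MO} needs a small correction, see Remark~\ref{rem:orders}. The same tools give, in a few lines each, the companion results of \cite{MO}: recurrence of uniform rotations for $d=1$ (Theorem~\ref{thm:unary}), their transience for $d\ge3$ (Theorem~\ref{thm:higher}), and the criterion for periodic balanced configurations (Theorem~\ref{thm:periodic}). The proof of Theorem~\ref{thm:binary} is independent of these three.

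Several ingredients are borrowed. Lemma~\ref{lem:live} extends the live paths of Angel and Holroyd \cite[Section 2]{AH} to arbitrary sequences, and our proof of recurrence adapts their critical branching argument. Bou-Rabee and Peres \cite{BP} recently used live paths to prove recurrence for uniform cyclic rotors on all graphs of maximum degree three. The labels that we attach to a path are edge crossing numbers, a tool that goes back to Harris \cite{Ha} and underlies \cite{BS,ABO,MO}. Identity \eqref{eq:identity} is a counting version of the duality for two letters in \cite[Observation 2.8]{ABO}. The proofs of Theorems~\ref{thm:unary} and~\ref{thm:periodic} are condensed forms of those in \cite{MO}. What is new is the use of \eqref{eq:identity} in Lemmas~\ref{lem:two} and~\ref{lem:pieces}, which together settle the harder direction of the criterion.

Besides Kolmogorov's zero--one law, K\"onig's lemma and, for $d=1$, the recurrence of simple random walk, we use one classical fact \cite[Chapter I]{AN}. A Galton--Watson tree is infinite with positive probability if its offspring mean exceeds $1$. It is a.s.\ finite if the mean is $1$ and having no offspring has positive probability.

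\subsection{Formal definition}
Let $\T_d$, $d\ge1$, be the tree with root $o$ in which every vertex has $d$ ordered children. A loop at $o$ serves as the edge from $o$ to its parent. A \emph{rotor sequence} is a sequence $\aseq=(\aseq(1),\aseq(2),\ldots)$ with letters in $\{0,\ldots,d\}$. As in \cite{MO}, it is always assumed to be \emph{non-degenerate}: every letter occurs infinitely often. Its entries are called \emph{rotors}. A rotor $0$ points \emph{upward}, to the parent, and a rotor $i\ge1$ points to the $i$th child.

Given a rotor sequence $\aseq_v$ at each vertex $v$, the \emph{rotor walk} starts at $o$ and follows $\aseq_v(n)$ after its $n$th visit to $v$. It is \emph{recurrent} if it visits $o$ infinitely often, and \emph{transient} otherwise. By non-degeneracy, the neighbors of a vertex visited infinitely often are also visited infinitely often. Hence a recurrent walk uses every rotor, and a transient walk visits every vertex finitely often.

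\begin{definition}[Uniform rotation model]
Fix a rotor sequence $\aseq$. Let $r_v$, $v\in\T_d$, be independent and uniform on $\{0,\ldots,d\}$, and put $\aseq_v(n)=\aseq(n)-r_v \pmod{d+1}$.
\end{definition}

Thus at $v$ the letter $r_v$ of $\aseq$ points upward, and the other $d$ letters point to the $d$ children, one to each. We write $t_i(k)$ for the position of the $k$th occurrence of the letter $i$ in $\aseq$.

\subsection{Live rays}
Let $w$ be a child of $v$ and let $k,l\ge1$. Call the edge $vw$ \emph{$(k,l)$-open} if, in $\aseq_v$, the $l$th rotor pointing to $w$ comes before the $k$th upward rotor. In the uniform rotation model this means $t_j(l)<t_{r_v}(k)$, where $j$ is the letter of $\aseq$ pointing to $w$.

A \emph{ray} is a sequence of vertices $v_0,v_1,\ldots$, each a child of the preceding one; $v_0$ need not be the root. The ray is \emph{live} if there are positive integers $k_0,k_1,\ldots$, its \emph{labels}, such that $v_nv_{n+1}$ is $(k_n,k_{n+1})$-open for every $n$.

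\begin{lemma}\label{lem:live}
The rotor walk is transient if and only if there is a live ray.
\end{lemma}
\begin{proof}
Suppose that the walk is transient. Put $v_0=o$ and, inductively, let $v_{n+1}$ be the child of $v_n$ in whose subtree the walk stays after its last visit to $v_n$. Let $k_n-1$ be the total number of upward rotors used at $v_n$. The edge $v_nv_{n+1}$ is crossed $k_{n+1}-1$ times upward, and hence $k_{n+1}$ times downward. So at $v_n$ the $k_{n+1}$th rotor pointing to $v_{n+1}$ is used, while the $k_n$th upward rotor is not. The ray is therefore live.

Conversely, suppose that there is a live ray and that the walk is recurrent. Let $\tau_n$ be the time at which the $k_n$th upward rotor at $v_n$ is used. By then the walk has stepped from $v_n$ to $v_{n+1}$ at least $k_{n+1}$ times. Since it is at $v_n$, it has stepped back equally often. Thus $\tau_{n+1}<\tau_n$ for all $n$, which is impossible.
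\end{proof}

\begin{corollary}\label{cor:01}
If the $\aseq_v$ are independent and a live ray exists with positive probability, then the walk is transient a.s.
\end{corollary}
\begin{proof}
A live ray stays live when its first vertices are deleted. Changing finitely many $\aseq_v$ therefore does not affect whether one exists, and Kolmogorov's zero--one law applies.
\end{proof}

\section{The unary tree}

\begin{theorem}[{\cite[Section 2.1]{MO}}]\label{thm:unary}
On $\T_1$, the uniform rotation model of every rotor sequence is recurrent a.s.
\end{theorem}
\begin{proof}
Identify the vertices with $0,1,2,\ldots$ and let $S_n=\sum_{u<n}(-1)^{r_u}$. This simple random walk a.s.\ vanishes infinitely often. Suppose that the ray starting at $n_0$ is live, and write $k_n$ for the label of the vertex $n$, so that
\[
t_{1-r_n}(k_{n+1})<t_{r_n}(k_n)\qquad(n\ge n_0).
\]
We claim that $k_{n'}<k_n$ whenever $n_0\le n<n'$ and $S_n=S_{n'}$. The labels then decrease strictly along the zeros of $S$, which is impossible, and Lemma~\ref{lem:live} gives recurrence.

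We prove the claim by induction on $n'-n$. If $S$ takes the value $S_n$ strictly between $n$ and $n'$, apply the induction hypothesis twice. Otherwise $r_{n'-1}=1-r_n$ and $S_{n+1}=S_{n'-1}$. Hence $k_{n'-1}\le k_{n+1}$, trivially if $n'=n+2$ and by induction if not. With $r=r_n$ we obtain
\[
t_r(k_{n'})<t_{1-r}(k_{n'-1})\le t_{1-r}(k_{n+1})<t_r(k_n),
\]
so $k_{n'}<k_n$.
\end{proof}

\section{\texorpdfstring{The $d$-ary tree, $d\ge2$}{The d-ary tree}}

\subsection{Notations and a counting identity}
In the uniform rotation model, let $m(k,l)$ be the expected number of $(k,l)$-open edges from a vertex to its children. Since the upward letter is uniform,
\begin{equation}\label{eq:m}
m(k,l)=\frac1{d+1}\,\#\{(i,j): i\ne j,\ t_j(l)<t_i(k)\}.
\end{equation}
For each of the $d(d+1)$ ordered pairs $(i,j)$ of distinct letters, exactly one of $t_j(l)<t_i(k)$ and $t_i(k)<t_j(l)$ holds. In the first case $(i,j)$ is counted in $m(k,l)$, and in the second $(j,i)$ is counted in $m(l,k)$. Therefore
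\begin{equation}\label{eq:identity}
m(k,l)+m(l,k)=d,\qquad\text{and in particular}\qquad m(k,k)=d/2.
\end{equation}
The descendants of a vertex that are reached from it along $(k,k)$-open edges form its \emph{$k$-cluster}. This is a Galton--Watson tree with offspring mean $d/2$.

\subsection{Criterion for uniform rotations on the binary tree}
A \emph{standard piece} is a word
\[
A^sB^sC^s=(\underbrace{A,\ldots,A}_{s},\underbrace{B,\ldots,B}_{s},\underbrace{C,\ldots,C}_{s}),\qquad s\ge1,\quad\{A,B,C\}=\{0,1,2\}.
\]
In a concatenation of standard pieces, both $s$ and the order of the letters may change from piece to piece.

\begin{theorem}[{\cite[Section 3.3]{MO}}]\label{thm:binary}
Let $\aseq$ be a rotor sequence on $\T_2$. The uniform rotation model of $\aseq$ is recurrent a.s.\ if $\aseq$ is a concatenation of standard pieces, and transient a.s.\ otherwise.
\end{theorem}

\begin{remark}\label{rem:orders}
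The definition in \cite{MO} lists only the orders $012$, $120$ and $201$, and with that definition the ``only if'' part is false. The sequence $021021\ldots$ is not a concatenation of such pieces. Yet exchanging the two children of every vertex turns its model into the recurrent model of $012012\ldots$. All six orders were presumably intended. Theorem~\ref{thm:binary} contains the ``if'' part of \cite{MO} as stated, and the ``only if'' part for every sequence for which it is true.
\end{remark}

For $k\le l$ put $I_i(k,l)=[t_i(k),t_i(l)]$. The inequality $t_j(l)<t_i(k)$ says that $I_j(k,l)$ lies entirely to the left of $I_i(k,l)$. So by \eqref{eq:m},
\begin{equation}\label{eq:intervals}
3\,m(k,l)=\text{the number of disjoint pairs among } I_0(k,l),\ I_1(k,l),\ I_2(k,l).
\end{equation}

\begin{lemma}\label{lem:two}
If $0<m(k,l)<1$ for some $k\le l$, then the walk is transient a.s.
\end{lemma}
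\begin{proof}
Put $x=m(k,l)$, and note that a $(k,l)$-open edge is also $(k,k)$-open. Given a vertex $v$, label its child $w$ with $l$ if $vw$ is $(k,l)$-open, and with $k$ if $vw$ is $(k,k)$-open but not $(k,l)$-open. Other children get no label. On average, $x$ children are labeled $l$ and $1-x$ are labeled $k$.

Call a grandchild $u$ of $v$ a \emph{successor} of $v$ if its parent $w$ has a label $y$ and $wu$ is $(y,k)$-open. The label of $w$ depends only on $\aseq_v$, which is independent of $\aseq_w$. By \eqref{eq:identity}, the expected number of successors is
\[
x\,m(l,k)+(1-x)\,m(k,k)=x(2-x)+(1-x)=1+x(1-x)>1.
\]
The successors of $v$ are determined by the sequences at $v$ and its two children, and these triples of vertices are disjoint for distinct $v$ of even depth. Hence the iterated successors of $o$ form a supercritical Galton--Watson tree. When it is infinite, it contains an infinite line of descent. This gives a live ray with labels $k,y_1,k,y_2,\ldots$, where $y_n\in\{k,l\}$. Now apply Corollary~\ref{cor:01}.
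\end{proof}

\begin{lemma}\label{lem:pieces}
Suppose that for all $k\le l$ the three intervals $I_i(k,l)$ are either pairwise disjoint or pairwise intersecting. Then $\aseq$ is a concatenation of standard pieces.
\end{lemma}
\begin{proof}
Suppose that the first $3(k-1)$ rotors form a concatenation of standard pieces, as they do for $k=1$. We show that another standard piece follows. Name the letters so that $t_A(k)<t_B(k)<t_C(k)$, and let $l\ge k$ be the index with
\[
t_A(l)<t_C(k)<t_A(l+1).
\]
The intervals $I_A(k,l)$ and $I_C(k,l)$ are disjoint, so all three $I_i(k,l)$ are. Thus
\begin{equation}\label{eq:chain}
t_A(l)<t_B(k)\le t_B(l)<t_C(k)<t_A(l+1).
\end{equation}
In particular $t_B(l)$ lies in both $I_A(l,l+1)$ and $I_B(l,l+1)$. So the three intervals $I_i(l,l+1)$ intersect pairwise, which means that $t_i(l)<t_j(l+1)$ for all $i,j$. The rotors in positions $3k-2,\ldots,3l$ are therefore exactly the $k$th to $l$th occurrences of the three letters. By \eqref{eq:chain} they read $A^sB^sC^s$, with $s=l-k+1$.
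\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
If $\aseq$ is not a concatenation of standard pieces, then Lemma~\ref{lem:pieces} and \eqref{eq:intervals} give $k\le l$ with $m(k,l)\in\{1/3,2/3\}$. By Lemma~\ref{lem:two} the walk is transient a.s.

Now let $\aseq$ be a concatenation of standard pieces. The $k$th occurrences of the three letters lie in the same piece; let $p(k)$ be its index. Consider a live ray. Its $n$th edge gives an inequality $t_j(k_{n+1})<t_i(k_n)$, where $i$ is the upward letter at $v_n$ and $j$ points to $v_{n+1}$. Hence $p(k_{n+1})\le p(k_n)$, and there is an $h$ with $p(k_n)=p(h)$ for all large $n$. For these $n$, the inequality says that in piece number $p(h)$ the run of $j$'s precedes the run of $i$'s. So $t_j(h)<t_i(h)$, and the edge is $(h,h)$-open. Every live ray thus ends in an infinite $h$-cluster for some $h$.

But an $h$-cluster is a Galton--Watson tree with offspring mean $1$, in which a vertex has no offspring with probability $1/3$. So a.s.\ the $h$-clusters of all vertices are finite, for all $h$. Then there is no live ray, and the walk is recurrent by Lemma~\ref{lem:live}.
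\end{proof}

\begin{example}
If $\aseq$ begins with $010122$, the intervals $I_i(1,2)$ are $[1,3]$, $[2,4]$ and $[5,6]$. Two of the three pairs are disjoint, so $x=2/3$ and the mean in Lemma~\ref{lem:two} is $11/9$. The walk is transient a.s., however the sequence continues.
\end{example}

\subsection{\texorpdfstring{Transience for uniform rotations on $\T_d$, $d\ge3$}{Transience for uniform rotations in higher degree}}

\begin{theorem}[{\cite[Section 3.4]{MO}}]\label{thm:higher}
On $\T_d$, $d\ge3$, the uniform rotation model of every rotor sequence is transient a.s.
\end{theorem}
\begin{proof}
By \eqref{eq:identity}, the $1$-cluster of $o$ has offspring mean $d/2>1$. With positive probability it contains a ray, which is live with all labels equal to $1$. Apply Corollary~\ref{cor:01}.
\end{proof}

\subsection{Periodic balanced configurations}
Finally we leave the rotation model. Fix $N\ge1$ and let the $\aseq_v$ be i.i.d. Assume that each has period $(d+1)N$ and contains every letter $N$ times per period. For a child $w$ of $v$, let $U_{vw}(k)$ be the number of rotors of $\aseq_v$ that point to $w$ and precede the $k$th upward rotor, with $U_{vw}(0)=0$. This function is non-decreasing, and $vw$ is $(k,l)$-open exactly when $l\le U_{vw}(k)$.

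Put $Z_o=N$ and $Z_w=U_{vw}(Z_v)$. The vertices with $Z_v>0$, with $Z_v$ as their type, form the branching process called $\xi^N$ in \cite{MO}. It \emph{survives} if there are infinitely many of them.

\begin{theorem}[{\cite[Section 3.2]{MO}}]\label{thm:periodic}
The walk is transient a.s.\ if $Z$ survives with positive probability, and recurrent a.s.\ otherwise.
\end{theorem}
\begin{proof}
If $Z$ survives, it is positive along some ray. That ray is live with labels $Z_{v_n}$, so Corollary~\ref{cor:01} gives the first claim.

For the second, consider a live ray. The $k$th occurrence of any letter lies in period number $\lceil k/N\rceil$. Hence $\lceil k_n/N\rceil$ is non-increasing, and eventually constant. Delete the beginning of the ray and subtract a common multiple of $N$ from the labels. By periodicity we obtain a live ray with labels in $\{1,\ldots,N\}$. Let $Z'$ be the copy of $Z$ started with the value $N$ at its first vertex. By induction $Z'_{v_n}\ge k_n$ for all $n$, so $Z'$ survives. If $Z$ dies out a.s., then a.s.\ so do its copies at all vertices. In that case there is no live ray, and Lemma~\ref{lem:live} gives recurrence.
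\end{proof}

\end{document}
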